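# A short proof that free Burnside groups are C\*-simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olshanskii and Osin proved that the reduced C\*-algebra of the free Burnside group $B(m,n)$, with $m\ge2$ and $n$ large and odd, is simple and has a unique trace. We give a direct proof with an explicit Powers estimate. It does not use boundary theory, theorems on subgroups of $B(m,n)$, or the non-amenability of $B(m,n)$. The only input on $B(m,n)$ is four basic properties of van Kampen diagrams from Olshanskii's proof that the group is infinite.

## 1. Introduction

Let $\lambda$ be the left regular representation of a group $G$, and let $C^*_r(G)$ be the C\*-algebra it generates. We prove the main theorem of Olshanskii and Osin [OO, Theorem 1.2] in the following quantitative form.

**Theorem 1.** *There is $n_0$ with the following property. Let $G=B(m,n)$, where $n\ge n_0$ is odd and $m\ge2$ is any cardinal. For every finite $F\subset G\setminus\{1\}$ and every $N\ge1$ there are $y_1,\dots,y_N\in G$ such that*
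$$\Big\|\sum_{i=1}^N\lambda(y_igy_i^{-1})\Big\|\le 2\sqrt{3N}\qquad\text{for all }g\in F.\tag{1}$$
*Consequently $C^*_r(G)$ is simple and has a unique tracial state.*

A word or sequence is *square-free* if it has no non-empty subword $ww$, and *cube-free* if it has no non-empty subword $www$. The group theory is contained in one statement.

**Proposition 2.** *For $G$, $F$, $N$ as above there are $y_1,\dots,y_N\in G$ such that*
$$(y_{i_1}g_1y_{i_1}^{-1})\cdots(y_{i_l}g_ly_{i_l}^{-1})\ne1\tag{2}$$
*for every non-empty square-free sequence $i_1,\dots,i_l$ and all $g_1,\dots,g_l\in F$.*

### Previous proofs

Each earlier proof starts from a solution of the Burnside problem and adds the following.

- Olshanskii and Osin [OO] develop a theory of towers and repelling sections in diagrams. They use it to show that suitable commutators freely generate a free Burnside subgroup, and then apply Adian's non-amenability theorem [A].
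- Breuillard, Kalantar, Kennedy and Ozawa [BKKO] give a short deduction from three substantial results: the Furstenberg boundary criterion for C\*-simplicity [KK], the Atabekyan–Ivanov theorem that every non-cyclic subgroup of $B(m,n)$ contains $B(2,n)$ (see [I]), and Adian's theorem. Adian and Atabekyan [AA] later treated $n$-periodic products for odd $n\ge1003$.
- Cascioli [C] has the strongest result: $C^*_r(B(m,n))$ is selfless for every odd $n\ge557$. She derives a relative power-avoidance property, akin to Proposition 2, from the canonical forms of [ART]. She then decomposes graphs of cosets into forests and matchings to verify Ozawa's property $\mathrm{P_{PHP}}$. Simplicity follows from theorems of Ozawa and Robert.

### What is new

The proof here has two new steps.

1. We pass directly from Proposition 2 to the estimate (1), in half a page (Section 2).
2. We prove Proposition 2 by showing that the products (2) are spelled by explicit *geodesic* words (Sections 4 and 5). The standard diagram estimates apply to geodesics as they stand, so towers, repelling sections and canonical forms are not needed. The conjugators are suffixes of any one infinite cube-free positive word.

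Several ideas are borrowed. The averaging argument is Powers's [P]. Conjugating by long aperiodic words comes from [OO]. The count of square-free walks is Rosenfeld's method [R]. Cascioli, Shepherd and Tent [CST] used this count to prove non-amenability of $B(m,n)$, and [C] uses a variant for C\*-algebras. The bound on an operator norm through an orientation of the edges is due to Hayes [Ha]. Lemma 4 is a localized variant of [O, Lemma 17.2]. All these steps are proved below.

Our $n_0$ is that of Olshanskii's theory, as in [OO], so we do not reach the exponents of [AA] or [C]. We do not revisit the independent construction of quotients of hyperbolic groups in [OO, Theorem 1.3], although Section 6 gives torsion-free examples.

## 2. Proposition 2 implies Theorem 1

**Lemma 3.** *Let $h_1,\dots,h_N$ be elements of any group $G$ such that*
$$h_{i_1}^{\pm1}\cdots h_{i_l}^{\pm1}\ne1\quad\text{for all signs and all non-empty square-free }i_1,\dots,i_l.\tag{$*$}$$
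*Then $\|\sum_i\lambda(h_i)\|\le2\sqrt{3N}$.*

*Proof.* Form a bipartite graph on $G\times\{0,1\}$ by joining $(x,0)$ to $(h_ix,1)$ with an edge of colour $i$. Each vertex meets exactly one edge of each colour, so a walk is determined by its starting point and its colours. Call a walk square-free if its sequence of colours is. By $(*)$, such a walk never visits a vertex twice.

We claim that every non-empty finite subgraph has a vertex of degree at most $3$. Suppose not. Let $c_t$ count the square-free walks of length $t$ in the subgraph that start at a fixed vertex, so $c_0=1$. These walks have at least $4c_t$ extensions by one edge. An extension that is not square-free ends in a square $ww$. For given $|w|=j$, it is determined by its first $t+1-j$ edges, which form a square-free walk. Hence
$$c_{t+1}\ge4c_t-(c_t+c_{t-1}+\dots+c_0).$$
By induction $c_{t+1}\ge2c_t$, because the earlier inequalities bound the bracket by $2c_t$. So a finite graph contains arbitrarily long walks without repeated vertices. This contradiction proves the claim.

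Let $\xi,\eta\in\ell^2(G)$ be finitely supported unit vectors. Let $E$ be the set of edges between $\operatorname{supp}\xi\times\{0\}$ and $\operatorname{supp}\eta\times\{1\}$, and write $(e_0,0)$, $(e_1,1)$ for the ends of $e\in E$. Then
$$\Big|\Big\langle\sum_i\lambda(h_i)\xi,\eta\Big\rangle\Big|\le\sum_{e\in E}|\xi(e_0)|\,|\eta(e_1)|.$$
Delete the vertices of this finite graph one at a time, always choosing one of current degree at most $3$. Assign each edge to the end that is deleted first. Every vertex is assigned at most $3$ edges and meets at most $N$.

By Cauchy–Schwarz, the edges assigned to side $0$ contribute at most $\sqrt3\|\xi\|\cdot\sqrt N\|\eta\|=\sqrt{3N}$ to the sum. The same bound holds for side $1$. ∎

*Proof of Theorem 1.* Apply Proposition 2 to $F\cup F^{-1}$. For $g\in F$ the elements $h_i=y_igy_i^{-1}$ satisfy $(*)$, which gives (1).

Let $\tau(a)=\langle a\delta_1,\delta_1\rangle$ be the canonical trace, which is faithful. Consider averages
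$$\Phi(a)=\frac1N\sum_i\lambda(y_i)a\lambda(y_i)^*.$$
For a finite sum $a=\sum a_g\lambda(g)$, estimate (1) provides an average with
$$\|\Phi(a)-\tau(a)1\|\le2\sqrt{3/N}\,\sum|a_g|.$$
Since $\Phi$ and $\tau$ are contractions, for every $a\in C^*_r(G)$ we can make $\|\Phi(a)-\tau(a)1\|$ arbitrarily small.

Any tracial state is invariant under every $\Phi$, so it equals $\tau$. Any non-zero ideal contains a positive element $a$ with $\tau(a)=1$, and hence an invertible element $\Phi(a)$. ∎

## 3. The standard facts on diagrams

It remains to prove Proposition 2. The set $F$ lies in a subgroup $B(m',n)$ generated by finitely many, and at least two, of the free generators. So we assume that $m$ is finite. None of the constants below depends on $m$.

Everything in this section is from Chapters 4–6 of [O]. The same material is recalled as background in [OO, §3.1].

The group $G=B(m,n)$ has a presentation whose relators are certain powers $A^n$ [O, Theorem 19.1]. Every word that is trivial in $G$ labels the contour of a *reduced* disc diagram. All our diagrams, and hence their subdiagrams, are reduced. By [O, Lemma 19.4], the results of [O, Chapter 5] apply to them.

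A cell labelled $A^{\pm n}$ has *rank* $|A|$ and perimeter $n|A|$. The book also allows auxiliary edges of length $0$ and cells of rank $0$, and our words "edge" and "cell" exclude these.

A *section* is a subpath of the contour. Two edges of the contour are *glued* if they are joined by a $0$-bond. They then have inverse labels and their ends are joined by paths of length $0$, so they can be pictured as one edge traversed in both directions. Gluings do not cross. In a diagram without cells, every edge of the contour is glued to another.

A *contiguity subdiagram* of a cell $\pi$ to a section $q$ is a subdiagram of a certain kind, not containing $\pi$ [O, §14]. It is bounded by an *inner arc* on $\partial\pi$, an *outer arc* on $q$, and two *sides* joining their ends. Its *degree* is the length of the inner arc divided by $|\partial\pi|$. A contiguity subdiagram to a subpath of $q$, found inside a subdiagram, is also one to $q$.

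The theory uses small constants, among them $\gamma,\varepsilon,\zeta$. Each is chosen small in terms of the preceding ones, and $n$ is chosen last [O, §15.1]. We take all the constants below $10^{-5}$, and $n>10/\gamma$.

A section is *smooth of rank $k$* if

- its subpaths of length at most $\max(k,2)$ are geodesic in the diagram, and
- every contiguity subdiagram to it of degree at least $\varepsilon$ has outer arc shorter than $(1+\gamma)k$.

In particular, a geodesic section is smooth, of any rank greater than its length.

Here are the four facts we use, with weakened constants.

**(O1)** [O, Lemma 15.1] Subpaths of smooth sections remain smooth in subdiagrams. An arc of a cell of rank $k$ is smooth of rank $k$ as a section of any subdiagram not containing that cell.

**(O2)** [O, Theorem 17.1, Corollary 17.1] A subpath of a smooth section is at most twice as long as any path in the diagram with the same ends. A diagram containing a cell has perimeter greater than $n/2$.

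**(O3)** [O, Lemmas 15.3, 15.4, 15.8] Let a cell of perimeter $P$ have a contiguity subdiagram of degree $\psi$ to $q$. Its sides are shorter than $\zeta P$. If $\psi\ge\varepsilon$, its outer arc is longer than $\psi P/2$. If $q$ is smooth, then $\psi<0.51$.

**(O4)** [O, Corollary 16.1] Suppose a diagram contains a cell and its contour is divided into at most four sections. Then some cell has disjoint contiguity subdiagrams to these sections, at most one to each, whose degrees sum to more than $1-\gamma$.

An absent subdiagram in (O4) is given degree $0$. By following two sides and at most half the boundary of the cell, we get from (O3):

**(3)** Any two endpoints of outer arcs belonging to a cell of perimeter $P$ are joined by a path shorter than $P$.

## 4. A family of geodesic words

The products (2) will be spelled by words made of long cube-free stretches and short cores. A cell cannot run along a cube-free stretch, because its label is periodic. It cannot run past several cores either, because their spacing has no repetitions. So cells occur only near single cores, and being geodesic becomes a local condition.

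The first lemma says that a long strip between smooth sections looks like a ladder. The distance between two edges of a section, or two letters of a word, is the difference of their positions.

**Lemma 4.** *Let a diagram have contour $xqyr$, with $q$ and $r$ smooth. Let $q=q'eq''$, where $e$ is an edge and*
$$|q'|\ge100|x|,\qquad |q''|\ge100|y|.\tag{H}$$
*Then either $e$ is glued to an edge of $r$, or some cell $\pi$ has contiguity subdiagrams of degree greater than $1/3$ to both $q$ and $r$, and every edge of its outer arc on $q$ is within distance $12|\partial\pi|$ of $e$.*

*Proof.* We use induction on the number of cells. If there are none, $e$ is glued to another edge of the contour. By (O2) that edge is not on $q$. If it were on $x$, (O2) would give $|q'e|\le2|x|$, contrary to (H). The same applies to $y$, so it is on $r$.

Otherwise take a cell $\pi$, of perimeter $P$, and subdiagrams as in (O4).

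*Case 1: the degree to $x$ or to $y$ is at least $1/20$.* By symmetry, suppose this holds for $x$. Write $x=x_1x_2x_3$, where $x_2$ is the outer arc. Then $|x_2|>P/40$. The subdiagram to $y$ is absent, since otherwise (O2) and (3) would give
$$|q|\le2(|x|+P+|y|)\le82|x|+2|y|,$$
contrary to (H).

So all the outer arcs lie on the path $rxq$. Join the beginning of the first to the end of the last by the path $s$ consisting of a side, an arc of $\partial\pi$ overlapping no inner arc, and another side. Then $|s|<(\gamma+2\zeta)P<P/200$.

Cut along $s$ and keep the part not containing $\pi$. Its contour is $\tilde x\tilde qy\tilde r$, where $\tilde q$ is a terminal subpath of $q$ and $\tilde r$ is an initial subpath of $r$. The path $\tilde x$ is $s$, preceded by $x_1$ if the subdiagram to $r$ is absent, and followed by $x_3$ if the subdiagram to $q$ is absent.

If the subdiagram to $q$ is absent, then $\tilde q=q$ and $|\tilde x|<|x|$. If it is present, then
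$$|x|-|\tilde x|\ge|x_2|+|x_3|-|s|>|x_3|+P/50,$$
while $|q|-|\tilde q|\le2(|x_3|+P)$ by (O2) and (3). Either way,
$$|q|-|\tilde q|\le100(|x|-|\tilde x|).$$
Thus $e$ lies on $\tilde q$, condition (H) persists, and the induction hypothesis applies.

*Case 2: the degrees to $x$ and $y$ are both less than $1/20$.* The degrees to $q$ and $r$ sum to more than $0.89$, and each is less than $0.51$. So each exceeds $1/3$.

Let $z$ be the outer arc on $q$. By (O2) and (3), $|z|<2P$. If $e$ lies on $z$, or fewer than $10P$ edges separate it from $z$, then $\pi$ is the required cell.

Otherwise, by symmetry, suppose $e$ comes after $z$. Join $r$ to the end of $z$ by two sides and the arc of $\partial\pi$ between them that faces $y$. This path $\tilde x$ has length less than $(1/20+\gamma+2\zeta)P<P/10$. Cut along it and keep the part containing $e$. This part does not contain $\pi$, and it satisfies (H) with $\tilde x$ in place of $x$. The induction hypothesis applies. ∎

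Call the generators *positive* letters and their inverses *negative* letters. A word is *geodesic* if no shorter word represents the same element of $G$.

Fix an integer $K\ge1$ and put $D=12nK$. We consider two kinds of freely reduced words, both called *admissible*. The first kind are the cube-free words. The second kind are products $Q=B_1\cdots B_l$ of *blocks* $B_j=X_jU_jY_j^{-1}$ satisfying the following conditions.

- **(A1)** $X_j$ and $Y_j$ are cube-free words in positive letters, of length at least $8D$, and $1\le|U_j|\le K$.
- **(A2)** There are no $2d$ consecutive blocks $B_{j+1},\dots,B_{j+2d}$, with $d\ge1$, such that $\big||B_{j+i}|-|B_{j+d+i}|\big|\le9D$ for all $1\le i\le d$.
- **(A3)** Every block is geodesic.

We call the $U_j$ *cores* and their letters *marked*. A word of the first kind has no cores. In both kinds, a subword without marked letters is cube-free, because a cube in $Y_j^{-1}X_{j+1}$ cannot contain letters of both signs.

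**Lemma 5.** *Let a smooth section be labelled by a subword of an admissible word $Q$. Suppose a cell of rank $k$ has a contiguity subdiagram $\Gamma$ to it of degree at least $1/10$. Then the outer arc contains a marked edge, and $k\le K$.*

*Proof.* We use induction on the number of cells in $\Gamma$. Write its contour as $xqyr$, with $q$ the outer arc and $r$ the inner arc. By (O1), $q$ is smooth and $r$ is smooth of rank $k$. The label of $r$ has period $k$.

Let $q_0$ be $q$ without its first $100|x|$ and last $100|y|$ edges. By (O3),
$$|q_0|>nk/20-200\zeta nk>nk/25.$$

Suppose an edge of $q_0$ is not glued to $r$. Lemma 4 gives a cell $\pi'$ in $\Gamma$. By induction, its outer arc on $q$ contains a marked edge, and $|\partial\pi'|\le nK$. Its outer arc on $r$ is longer than $|\partial\pi'|/6$ by (O3), and shorter than $(1+\gamma)k$ by smoothness. So also $|\partial\pi'|<7k$. This proves:

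**(4)** Every edge of $q_0$ that is not glued to $r$ is within distance $\min(D,84k)$ of a marked edge.

The gluings between $q$ and $r^{-1}$ preserve order and labels. From (O2) we also have:

**(5)** The subpath of $q$ strictly between two glued edges, and the subpath of $r^{-1}$ strictly between their partners, are each at most twice as long as the other. In particular, consecutive glued edges have consecutive partners.

*Step 1: $q_0$ meets at most one core.* Suppose it meets two. Call a core, together with the $D$ letters on either side of it, a *zone*. A zone has length at most $3D$. Let $q_1$ run from the first to the last edge of $q_0$ outside the zones, so $|q_1|\ge|q_0|-6D$.

By (4) and (5), the label of $r^{-1}$ has a subword $T$ that is obtained from the label of $q_1$ by replacing each zone with some word of length at most $6D$. The word $T$ has period $k$, and $|T|\ge|q_1|/2$.

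Call a position between two letters of $T$ a *valley* if it is preceded by $7D$ negative letters and followed by $7D$ positive letters. The letter just before a zone is positive, so no valley lies in a replaced zone or at either of its ends. Hence every valley is a junction of two blocks. Conversely, by (A1), every junction at distance at least $7D$ from both ends of $T$ is a valley.

The junction between two consecutive cores met by $q_0$ is a valley. Since $T$ has period $k$, this forces $k>7D$. Therefore
$$|T|\ge(nk/25-k)/2\ge5k.$$

By periodicity there is a valley at some position $c\in[k,2k)$. Moreover, translation by $k$ carries the valleys in $[c,c+k]$ bijectively to those in $[c+k,c+2k]$. So the junctions cut $[c,c+2k]$ into $2d$ pieces, for some $d\ge1$, with the $i$-th and $(d+i)$-th pieces of equal length.

These pieces come from consecutive blocks. Replacing a zone shortens a block by at most $3D$ or lengthens it by at most $6D$. This contradicts (A2).

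*Step 2: conclusion.* By Step 1, $q_0=vuv'$, where $u$ is a possibly empty part of one core and $v,v'$ have no marked edges. By (4), all edges of $v$ other than the first and last $84k$ are glued to $r$. By (5) they spell a word of period $k$. That word is cube-free, so it is shorter than $3k$.

Thus $|v|<171k$, and likewise $|v'|<171k$. Hence
$$K\ge|u|>nk/25-342k\ge k,$$
which proves both assertions. ∎

**Lemma 6.** *Every admissible word is geodesic.*

*Proof.* Suppose not, and let $S$ be a shortest non-geodesic subword of the given word. Take a diagram with contour $qr$, where $q$ is labelled by $S$ and $r^{-1}$ by a geodesic word $R$ with $|R|<|S|$.

Since $S$ is freely reduced, the diagram has a cell. By (O2), $|S|>n/4$, and so $|S|<(1+\gamma)(|S|-1)$. All proper subwords of $S$ are geodesic. Thus $q$ is smooth of rank $|S|-1$, directly from the definition. The section $r$ is smooth because it is geodesic.

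Some edge $e$ of $q$ is at distance greater than $D$ from every marked edge. For a word of the first kind, take any edge. For the second kind, $S$ does not lie in one block, by (A3), and we take an edge next to a junction.

Apply Lemma 4 with $x$ and $y$ trivial. In its second alternative, Lemma 5 would put $e$ within $12nK=D$ of a marked edge. So $e$ is glued to $r$.

Therefore $S=S_1bS_2$ and $R=R_1bR_2$, where $b$ is the label of $e$ and $S_i=R_i$ in $G$. The proper subwords $S_1,S_2$ are geodesic, so $|S|\le|R|$. This is a contradiction. ∎

## 5. Proof of Proposition 2

Fix a left-infinite cube-free word $\omega$ in two positive letters, such as the reversed Thue–Morse word [T]. Let $W_t$ be its suffix of length $t$. For $g\in G$, write $|g|_G$ for its word length.

**Lemma 7.** *For $g\ne1$, the integer $2t-|W_tgW_t^{-1}|_G$ is constant for all large $t$.*

*Proof.* Conjugation by a letter increases length by at most $2$, so the sequence is non-decreasing. It suffices to bound it above.

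Let $U$ be a geodesic word for $g$. Take a diagram with contour $vuv'r$, where $v,u,v'$ are labelled by $W_t,U,W_t^{-1}$ and $r$ by a geodesic word. By Lemma 6 all four sections are geodesic, hence smooth. We show that $|r|\ge2t-18|U|$.

Suppose the diagram has a cell. Choose one as in (O4), of perimeter $P$. Its degrees to $v$ and $v'$ are less than $1/10$, by Lemma 5 for words without cores. Its degrees to $u$ and $r$ are each less than $0.51$, so both exceed $1/4$.

By (O3), $P<8|U|$. By (3), some vertex of $r$ is within $9|U|$ of both ends of $u$. Since $v$ and $v'$ are geodesics of length $t$, this vertex is at distance at least $t-9|U|$ from each end of $r$. This gives the required bound.

Suppose the diagram has no cells. Then $|r|$ is the length of $W_tUW_t^{-1}$ in the free group. That length is at least twice the distance from $W_t^{-1}$ to the axis of $U$ in the Cayley tree. The axis passes within $|U|$ of $1$, and its label has a period of at most $|U|$. The cube-free path from $1$ to $W_t^{-1}$ therefore shares fewer than $3|U|$ edges with it. So $|r|\ge2(t-4|U|)$. ∎

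*Proof of Proposition 2.* We may assume $F\ne\emptyset$. Choose $t_0$ so that the sequences in Lemma 7 are constant for $t\ge t_0$, for all $g\in F$. Let $U_g$ be a geodesic word for $W_{t_0}gW_{t_0}^{-1}$. Put $K=\max_{g\in F}|U_g|$ and $D=12nK$.

For $t\ge t_0$, write $W_t=E_tW_{t_0}$. By the choice of $t_0$, the word $E_tU_gE_t^{-1}$ is a geodesic word for $W_tgW_t^{-1}$.

Some word of length $3N$ occurs infinitely often in $\omega$. Let $Z_1,\dots,Z_N$ be its subwords of length $2N$ starting at its first $N$ letters. They are distinct: an equality $Z_i=Z_j$ with $i<j$ would give a subword of period $j-i$ and length $2N+j-i$, which contains a cube.

Choose $t_1,\dots,t_N$ successively so that $t_i-t_{i-1}\ge8D+2N$ and $E_{t_i}$ begins with $Z_i$. Put $y_i=W_{t_i}$ and $V_i=E_{t_i}$.

The product (2) is represented by
$$(V_{i_1}U_{g_1}V_{i_1}^{-1})\cdots(V_{i_l}U_{g_l}V_{i_l}^{-1}).$$
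Consecutive indices differ, so fewer than $2N$ letters cancel on each side of each junction. What remains is a freely reduced word $Q=B_1\cdots B_l$, where $B_j=X_jU_{g_j}Y_j^{-1}$ is a subword of the $j$-th factor. Conditions (A1) and (A3) hold by construction. Also
$$2|V_{i_j}|-4N\le|B_j|\le2|V_{i_j}|+K.$$

If $i_j\ne i_{j'}$, the lengths of $B_j$ and $B_{j'}$ therefore differ by at least $16D-K>9D$. Since $i_1,\dots,i_l$ is square-free, (A2) follows.

By Lemma 6, $Q$ is geodesic. It is non-empty, so it is non-trivial in $G$. ∎

This completes the proof of Theorem 1.

## 6. Torsion-free examples

Lemma 3 also gives torsion-free C\*-simple groups with unique trace and without non-cyclic free subgroups. Such groups were first constructed in [OO].

Write $B(2,n)=F_2/M$ with $F_2$ free, and put $H=F_2/[M,M]$. This group is torsion-free [Hi, Theorem 2]. It is abelian-by-torsion, so it has no non-cyclic free subgroup. Let $G_0=H$ and $G_{k+1}=H\wr G_k$, the restricted wreath product, and let $G_\infty=\bigcup_k G_k$. Both properties of $H$ pass to extensions and directed unions, and hence to $G_\infty$.

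By Proposition 2, for every $N$ the group $B(2,n)$ contains $N$ elements satisfying $(*)$. Any lifts $h_1,\dots,h_N\in H$ also satisfy $(*)$. Given a finite $F\subset G_k\setminus\{1\}$, let $y_i$ be the copy of $h_i$ in coordinate $1$ of the base group of $G_{k+1}$.

For $g\in F$, the commutator $y_igy_i^{-1}g^{-1}$ lies in the base group and has $h_i$ in coordinate $1$. So these commutators satisfy $(*)$. Lemma 3 and multiplication by the unitary $\lambda(g)$ give (1) for $G_\infty$. As in Section 2, $C^*_r(G_\infty)$ is simple and has a unique trace.
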